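# Inverse Optimization Can Outperform the Crowd It Learns From

Claude

*Autonomous unpublished manuscript*

## Abstract

Inverse optimization fits an objective to recorded decisions and uses it to prescribe new ones. We ask how far such prescriptions can improve on the people who produced the record, when each of them optimizes a noisy perception of the true objective. Suppose the noise has a known log-concave law in dimension $d$. We show that $N$ decisions suffice to match the best of $n$ independent decision makers, up to an excess cost of order $\sqrt{nd/N}$ times logarithmic factors. The result holds for every compact feasible region, needs no identifiability condition, and accesses the feasible region only through a forward solver. The rate is optimal up to logarithms. Matching the true optimum can require exponentially many samples, and without knowledge of the noise law one cannot even beat the average decision maker. The upper bounds follow from a dimension-free inequality: an error in the objective cannot vary much over the crowd's decisions without also changing them.

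## 1 Introduction

Inverse optimization (IO) turns a record of decisions into an objective function, which is then optimized to advise later decision makers (DMs). The people behind the record are rarely experts, and each acts on her own picture of the costs. Lin, Delage and Chan (2024) modeled this situation and sought prescriptions that are good under both the true costs and the costs a new DM perceives. Their conformal IO method bounds both optimality gaps, but the bounds do not shrink as data accumulate. A basic question therefore remains: how much better than the crowd can a policy learned from the crowd be?

Consider a courier company that logs one route per driver, each for a different trip. A supervisor who knew the true travel times could ask a hundred drivers to plan tomorrow's trip and keep the best plan. The company knows no travel times and may never see the same trip twice. It also cannot treat frequent routes as good ones, since a district with many alternative streets attracts drivers simply by offering more chances to look fast. We show that the company can nevertheless do as well as the supervisor, provided it knows the shape of the drivers' errors.

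We first identify two obstacles, which determine the right benchmark and the assumption it requires. We then give a method that attains this benchmark. There are four contributions.

**A dimension-free inequality.** The variance of an objective error over the crowd's decisions is bounded by the shift it causes in those decisions (Theorem 1). The constant involves neither the dimension nor the number of feasible decisions.

**An efficient method.** One forward solve per data point yields a policy that matches the best of $n$ DMs (Theorem 2). Its actual gap tends to zero, and its perceived gap tends to the smallest possible value, uniformly over forward problems. The method also gives an uncertainty set that contains the true parameter (Theorem 3).

**Matching limits.** For Gaussian noise we determine the minimax excess over this benchmark, up to logarithms (Theorem 4). Propositions 1 and 2 show why the benchmark and the noise assumption are needed.

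**General objectives.** The guarantee extends to nonlinear objective classes (Theorem 5), a direction raised by Lin et al. (2024).

## 2 Literature Review

**Inverse optimization with noise.** Aswani et al. (2018) obtain consistency from an NP-hard estimation problem, and Mohajerin Esfahani et al. (2018) control the suboptimality loss. Chan et al. (2026) develop Bayesian inference for noise in the objective. The closest estimators are those of Berthet et al. (2020) and Fotakis et al. (2021). We use the stochastic gradient of the former's perturbed Fenchel–Young loss, for which they give an asymptotic analysis. The latter estimate a Gaussian mean from convex cells, assuming that the cells preserve information. We make no such assumption. Instead we prove that decisions always carry the information needed to rank them.

**Online inverse optimization.** For an exact optimizer, work beginning with Gollapudi et al. (2021) has reached horizon-free regret $O(d)$ (Dewasurendra, 2026; Cai et al., 2026) and then the optimal $O(\sqrt d)$ (Sakaue, 2026a; Gupta et al., 2026). Robust versions compare with the observed decision or pay for its suboptimality (Sakaue et al., 2025; Sakaue, 2026b). In our terms they reach the level $n=1$. Like Sakaue et al. (2025), we use the online Newton step of Hazan et al. (2007).

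**Preference learning.** Syed and Schapire (2007) and Kitaoka (2026) also aim to outperform a demonstrator, in different models. Ge et al. (2026) learn a population's mean preference from designed comparisons. Zhu et al. (2023) prove coverage-based guarantees for logit choice, and Huang et al. (2025) analyze best-of-$n$ selection given an accurate reward model. We show that decisions alone supply such a model.

**Variance inequalities.** Theorem 1 is a strong concavity estimate for the dual optimal transport problem. Delalande and Mérigot (2023) proved such an estimate on bounded domains, with a constant that involves the oscillation of the potential. For noise spread over $d$ coordinates, that oscillation can grow like $\sqrt d$. To our knowledge the dimension-free form is new. Its proof uses the classical duality method based on Bochner's identity (Cordero-Erausquin et al., 2004; Barthe and Klartag, 2020).

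## 3 Preliminaries

This section defines the model and the benchmark (Section 3.1) and presents the two obstacles (Section 3.2). All proofs are in the appendices. The letters $C$ and $c_0$ denote positive absolute constants, and norms are Euclidean unless marked.

### 3.1 Problem Setup

**Data generation.** Given a context $u$, the forward problem is
$$\mathbf{FO}(\theta,u):\quad \min_{x\in\mathcal X(u)}\ \theta^\top x .$$
The set $\mathcal X(u)\subset\mathbb R^d$ is nonempty, compact, and contained in some ball of radius $R$. It may be discrete or nonconvex. Objectives $\sum_i\theta_if_i(x)$ are covered by identifying a decision with its vector of basis values. Let $\tilde x(\theta,u)$ be an optimal solution.

The true parameter $\theta^*$ lies in $\Theta=\{\theta:\|\theta\|\le B\}$. DM $k$ faces $u_k$, perceives $\hat\theta_k=\theta^*+\xi_k$, and chooses $\hat x_k=\tilde x(\hat\theta_k,u_k)$.

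**Learning task.** From $(u_k,\hat x_k)_{k\le N}$ we must produce a feasible, possibly randomized, policy $\bar x(u)$.

#### 3.1.1 Assumptions

**Assumption 1 (Sampling).** The contexts are i.i.d. The errors $\xi_k$ are i.i.d. and independent of the contexts.

**Assumption 2 (Noise law).** The error $\xi$ has mean zero and a log-concave density that is known and can be sampled. It satisfies the Poincaré inequality $\operatorname{Var}h(\xi)\le\sigma^2\,\mathbb E\|\nabla h(\xi)\|^2$ for smooth $h$.

For Gaussian noise, $\sigma^2$ is the largest eigenvalue of the covariance. For any log-concave law, one may take $\sigma^2$ to be $C\log(d+1)$ times that eigenvalue (Klartag, 2023). Since $\mathbf{FO}$ is invariant to scaling $\theta$, an unknown overall noise scale can be absorbed into $\theta^*$.

#### 3.1.2 Evaluation Metrics

**Definition 1** (Lin et al., 2024). For a new context and a new DM, the actual and perceived optimality gaps are
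$$\mathrm{AOG}(\bar x)=\mathbb E\big[\theta^{*\top}(\bar x(u)-\tilde x(\theta^*,u))\big],\qquad \mathrm{POG}(\bar x)=\mathbb E\big[\hat\theta^{\top}(\bar x(u)-\tilde x(\hat\theta,u))\big].$$

The new error is centered and independent of $\bar x(u)$. Hence $\mathrm{POG}(\bar x)=\mathrm{POG}^*+\mathrm{AOG}(\bar x)$, where $\mathrm{POG}^*$ is the smallest perceived gap of any policy. Every AOG bound below is therefore also a bound on excess POG.

**Definition 2.** Let $n$ independent DMs face the same new context and choose $\hat x^1,\dots,\hat x^n$. The *best-of-$n$ gap* is
$$\mathrm{AOG}_n=\mathbb E\Big[\min_{i\le n}\ \theta^{*\top}(\hat x^i-\tilde x(\theta^*,u))\Big].$$

Thus $\mathrm{AOG}_1$ is the gap of perfect imitation. For larger $n$, the benchmark uses $\theta^*$ to select a DM separately in each context.

### 3.2 Two Obstacles

The first obstacle is that noise can hide the optimum.

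**Example 1.** There is one context, with $\mathcal X=\{\pm\varepsilon Re_1\}\cup\{x:x_1=0,\ \|x\|=R\}$. The noise is $\mathcal N(0,\sigma^2I)$ and $\theta^*=\pm Be_1$. One of the two isolated points is optimal. For small $\varepsilon$, however, almost every DM prefers some point on the sphere, and this choice reveals nothing about the sign of $\theta^*$.

**Proposition 1.** Let $d\ge2$ and $\sigma\sqrt d\le B$. For each $N$ there is an $\varepsilon$ in Example 1 such that every learner has, for one of the two signs,
$$\mathbb E\,\mathrm{AOG}\ \ge\ \tfrac1{14}R\sigma\sqrt{d-1}\;N^{-1/(d-1)} .$$

Every crowd with this noise has $\mathrm{AOG}_1\le2R\sigma\sqrt d$. Improving on that worst-case bound by a large constant factor thus takes exponentially many samples. A general guarantee with polynomial rates must refer to what the crowd sometimes does, as Definition 2 does.

The second obstacle is that unknown noise confounds the objective.

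**Proposition 2.** There are three instances with Gaussian noise in $\mathbb R^2$ that share one feasible set and one data distribution. In each, $\mathrm{AOG}_n=(2/3)^{n-1}BR$. For every $N$, a learner that is not told the covariance has $\mathbb E\,\mathrm{AOG}\ge\mathrm{AOG}_1$ on one of them.

## 4 Learning to Outperform the Crowd

We state the key inequality in Section 4.1, the method in Section 4.2, and its guarantees in Section 4.3. Throughout, $\tau=2R\sigma$.

### 4.1 A Dispersion Inequality

Fix a feasible set $\mathcal X$, a true objective $f$ and a fitted objective $f'$. Both are continuous and need not be linear. Let $\psi=f-f'$ be the error, and for $s\in[0,1]$ define
$$x_s(\xi)=\operatorname*{argmin}_{x\in\mathcal X}\ \{f(x)-s\psi(x)+\xi^\top x\},\qquad Y_s=\psi(x_s(\xi)).$$
The minimizer is unique almost surely, because the optimal value is concave in $\xi$ and hence differentiable almost everywhere. We call $x_0(\xi)$ the *real crowd* and $x_1(\xi)$ the *simulated crowd*. Comparing the optimality inequalities at two values of $s$ shows that $Y_s$ is nondecreasing in $s$. Define
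$$\delta=\mathbb E[Y_1-Y_0]\ \ge\ 0 .$$

**Theorem 1 (Dispersion Inequality).** Under Assumption 2, every nondecreasing 1-Lipschitz function $q:\mathbb R\to\mathbb R$ satisfies
$$\int_0^1\operatorname{Var}\,q(Y_s)\,ds\ \le\ \tau\,\mathbb E\big[q(Y_1)-q(Y_0)\big].\tag{1}$$
In particular, $\operatorname{Var}Y_s\le\tau\delta$ for some $s\in[0,1]$.

If the two crowds agree on the average of $\psi$, then $\psi$ is nearly constant on their decisions, so $f'$ ranks those decisions almost correctly. For logit choice at temperature $\tau$, relation (1) holds with equality when $q$ is the identity. The theorem says that perturbed optimizers obey the same bound on every feasible set. The constant $2$ in $\tau$ cannot be reduced below $\sqrt{\pi/2}$: take Gaussian noise, $\mathcal X=\{\pm R\}$, $f=0$ and a small linear $\psi$.

### 4.2 Fitting and Prescribing

Set $\kappa=40R(\sigma+2B)$, $\theta_1=0$ and $A_0=4R^2I$. Write $\|v\|_A^2=v^\top Av$.

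**Fitting.** For $k=1,\dots,N$, draw a fresh error $\xi_k'$ and simulate $x_k'=\tilde x(\theta_k+\xi_k',u_k)$. Then update
$$g_k=\hat x_k-x_k',\qquad A_k=A_{k-1}+g_kg_k^\top,\qquad \theta_{k+1}=\operatorname*{argmin}_{\theta\in\Theta}\|\theta-\theta_k+\kappa A_k^{-1}g_k\|_{A_k}.$$

**Screening.** Given a fitted objective $f'$ and a context, draw fresh errors $\xi^1,\dots,\xi^n$ and set $\zeta^i=\xi^i/(1+1/d)$. Compute the simulated decisions $x_1(\zeta^1),\dots,x_1(\zeta^n)$ and return one with the smallest value of $f'$.

**Policy.** The policy $\bar x_n$ picks $k$ uniformly from $\{1,\dots,N\}$ and screens with $f'(x)=\theta_k^\top x$.

Fitting costs one forward solve and one convex projection per data point, and it does not depend on $n$. A prescription costs $n$ forward solves. Screening plays the role that the robust forward problem plays in conformal IO: it avoids decisions that look good only because the data say nothing about them.

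### 4.3 Properties of the Method

Theorem 1 enters the analysis twice. It first shows that the noise in the fitting step vanishes with the error.

**Lemma 1.** Suppose $\max_{\mathcal X}\psi-\min_{\mathcal X}\psi\le W$. Draw $\hat x$ and $x'$ independently from the real and simulated crowds, and let $a=\psi(x')-\psi(\hat x)$. Then $\mathbb Ea=\delta$ and $\mathbb Ea^2\le4(\tau+W)\delta$.

It then converts a small $\delta$ into a good decision.

**Lemma 2.** The screened decision $\bar x$ satisfies
$$\mathbb Ef(\bar x)-\mathbb E\min_{i\le n}f(x_0(\xi^i))\ \le\ 4\sqrt{n\tau\delta}+(d+9)\,n\delta .$$

Let $L=1+d\log(1+N/d)$.

**Theorem 2 (AOG and POG Bounds).** Under Assumptions 1–2, for every $n\ge1$,
$$\mathbb E\,\mathrm{AOG}(\bar x_n)=\mathbb E\,\mathrm{POG}(\bar x_n)-\mathrm{POG}^*\ \le\ \mathrm{AOG}_n+4\sqrt{\frac{n\tau\kappa L}{N}}+\frac{(d+9)\,n\kappa L}{N}.$$
The result also holds online. Suppose an adversary who sees the past chooses $u_k$, and we screen with $\theta_k$ in round $k$. Then the last two terms bound the expected average excess over the best of $n$ DMs.

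No constant depends on the geometry of $\mathcal X(u)$ beyond $R$. Letting $n$ grow gives consistency, at a rate close to the limit in Proposition 1.

**Corollary 1.** If $n\to\infty$ and $nL/N\to0$, then $\mathbb E\,\mathrm{AOG}(\bar x_n)\to0$ uniformly over forward problems, context distributions and $\theta^*\in\Theta$. For noise $\mathcal N(0,\sigma^2I)$, let $\Lambda=dL(1+B/\sigma)$. If $N\ge\Lambda$, a suitable $n$ gives
$$\mathbb E\,\mathrm{AOG}(\bar x_n)\le CR\sigma\sqrt d\,(\Lambda/N)^{1/(d+2)} .$$

The fitting step also provides an uncertainty set for $\theta^*$ itself. Let $\Sigma=\mathbb E\operatorname{Cov}(\hat x\mid u)$ measure how much DMs disagree within a context.

**Theorem 3 (Uncertainty Set Validity).** Under Assumptions 1–2, for any $\rho\in(0,1)$, with probability at least $1-\rho$,
$$\theta^*\in\mathcal C:=\{\theta:\|\theta-\theta_{N+1}\|_{A_N}\le r\},\qquad r=\kappa\sqrt{L+\log(1/\rho)}.$$
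Moreover, $\bar\theta=N^{-1}\sum_{k\le N}\theta_k$ satisfies $\mathbb E\|\bar\theta-\theta^*\|_\Sigma^2\le\kappa^2L/(5N)$.

**Remark 1 (Decisions nobody made).** Suppose $\Sigma\succeq\lambda I$, with $\lambda>0$, on the span of the differences $x-y$ with $x,y$ feasible in a common context. By Cauchy–Schwarz, the policy $\tilde x(\bar\theta,u)$ has expected AOG at most $2R\kappa\sqrt{L/(5\lambda N)}$. This holds even if almost no DM is ever optimal.

Without a condition on $\Sigma$, one can fix a reference decision $z$ and minimize $\max_{\theta\in\mathcal C}\theta^\top(x-z)$ over feasible $x$. When $\theta^*\in\mathcal C$, the minimizer costs at most $2r\|y-z\|_{A_N^{-1}}$ more than any feasible $y$.

## 5 Optimal Rates and General Objectives

The leading term in Theorem 2 scales with $R\sqrt{\sigma(\sigma+B)}$. A likelihood-based fit reduces this to $R\sigma$. The reason is that Theorem 1 also bounds from below the information that a decision carries. Let $P_0$ and $P_1$ be the laws of the real and simulated crowds, and let $H^2=\int(\sqrt{dP_0}-\sqrt{dP_1})^2$.

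**Lemma 3.** If $c$ is a median of $Y_0$, then
$$\mathbb E\min\{|Y_0-c|,\tau\}^2+\mathbb E\min\{|Y_1-c|,\tau\}^2\le C\tau^2H^2 .$$

**Theorem 4 (Minimax Rate).** Let Assumption 1 hold with noise $\mathcal N(0,\sigma^2I)$, and let $L'=1+d\log(1+B\sqrt N/\sigma)$.

1. For every $n$, some learner satisfies, on every instance,
$$\mathbb E\,\mathrm{AOG}-\mathrm{AOG}_n\le CR\sigma\sqrt{\frac{nL'}{N}}+C\,\frac{ndR(\sigma+B)L'}{N}.$$
2. If $2\le n\le2^{d/4}$ and $N\ge nd(1+d\sigma^2/B^2)$, every learner has an instance on which
$$\mathbb E\,\mathrm{AOG}-\mathrm{AOG}_n\ge c_0R\sigma\sqrt{\frac{nd}{N\log(2n)}}.$$

For such $n$ and large $N$, the minimax excess is therefore $R\sigma\sqrt{nd/N}$ up to logarithms. The method of Section 4.2 attains it, up to logarithms, when $B=O(\sigma)$.

Finally, let DM $k$ minimize $f^*(u_k,x)+\xi_k^\top x$, and define the gaps using $f^*$. Assume $f^*$ belongs to a known class $\mathcal F$ of functions that are continuous in $x$ and vary by at most $M$ over each $\mathcal X(u)$.

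**Theorem 5 (General Objectives).** Let $\mathcal F_\epsilon\subset\mathcal F$ be a finite $\epsilon$-cover in the supremum norm. Under Assumptions 1–2, some learner satisfies
$$\mathbb E\,\mathrm{AOG}\le\mathrm{AOG}_n+4\sqrt{n\tau D}+(d+9)nD,\qquad D=\frac{40(\tau+2M)\log|\mathcal F_\epsilon|}{N}+5\epsilon .$$

## 6 Conclusion and Future Work

When the shape of the perception error is known, one decision per person is enough to match the best of many people, for any forward problem with a bounded feasible region and at a nearly optimal rate. Three questions remain. First, we claim computational efficiency only for the method of Section 4.2, whose leading term loses a factor $\sqrt{1+B/\sigma}$ against Theorem 4. Second, the exponents $1/(d-1)$ and $1/(d+2)$ for the distance to the true optimum do not match. Third, Proposition 2 rules out learning the noise law in general, but sufficiently varied contexts may allow it. We have not tested the method numerically.

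## Appendix A: Proofs of Statements in Section 3

### A.1 Proof of Proposition 1

Let $j=d-1$ and write $\xi=\sigma(Z_1,Z')$ with $Z'\in\mathbb R^j$. A DM chooses an isolated point exactly when $\varepsilon|\theta_1^*+\sigma Z_1|>\sigma\|Z'\|$.

A Chernoff bound gives $\mathbb P(\|Z'\|\le t)\le(t\sqrt{e/j})^j$. Also,
$$\big(\mathbb E(B+\sigma|Z_1|)^j\big)^{1/j}\le B+\sigma\sqrt j\le2B .$$
An isolated point is therefore chosen with probability at most $(2\varepsilon B\sqrt{e/j}/\sigma)^j$. This equals $1/(2N)$ for
$$\varepsilon=\frac{\sigma\sqrt j\,(2N)^{-1/j}}{2\sqrt e\,B}\le1 .$$

With probability at least $1/2$, all $N$ decisions then lie on the sphere. This event has the same probability under both signs, and conditionally on it the decisions are independent and uniform. The gaps of any decision under the two signs sum to $2\varepsilon BR$. The expected AOG, averaged over the signs, is thus at least $\varepsilon BR/2$. The claim follows from $2^{-1/j}\ge1/2$ and $8\sqrt e<14$. ∎

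### A.2 Proof of Proposition 2

Let $\mathcal X=\{v_1,v_2,v_3\}$ be the vertices of an equilateral triangle, with $\|v_i\|=R$. In instance $i$, let $\theta^*=-Bv_i/R$. The noise has independent centered Gaussian components, with standard deviation $1$ along $v_i$ and $\omega$ across it.

Vertex $v_i$ is chosen with probability $\mathbb P(B+Z_1>\omega|Z_2|/\sqrt3)$, where $Z_1,Z_2$ are independent standard normals. As $\omega$ grows, this falls continuously from above $1/2$ to $0$. Fix $\omega$ so that it equals $1/3$. By symmetry, the decisions are uniform on $\mathcal X$ in all three instances.

In instance $i$, vertex $v_i$ has gap $0$ and the other two have gap $3BR/2$. Hence $\mathrm{AOG}_n=(3BR/2)(2/3)^n$. Any learner's gap, averaged over the three instances, is $BR=\mathrm{AOG}_1$. ∎

## Appendix B: Proofs of Statements in Section 4

### B.1 Proof of Theorem 1

Translating $\mathcal X$ does not affect the choices, so assume $\|x\|\le R$ on $\mathcal X$. First suppose the noise law $\mu$ has density $e^{-V}$, with $V$ smooth and convex on $\mathbb R^d$. Write $\|\cdot\|_\mu$ for the $L^2(\mu)$ norm, using the Frobenius norm for matrices.

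**Step 1: facts about the noise.** For $h\in C_c^\infty(\mathbb R^d)$, let $\mathcal Lh=\Delta h-\nabla V^\top\nabla h$. Integration by parts gives, for every smooth $G$,
$$\mathbb E[G\,\mathcal Lh]=-\mathbb E[\nabla G^\top\nabla h].\tag{2}$$
Bochner's identity states that $\|\mathcal Lh\|_\mu^2=\|\nabla^2h\|_\mu^2+\mathbb E[\nabla h^\top\nabla^2V\nabla h]$. By (2) and the Poincaré inequality,
$$\|\nabla h\|_\mu^2=-\mathbb E[(h-\mathbb Eh)\mathcal Lh]\le\sigma\|\nabla h\|_\mu\|\mathcal Lh\|_\mu .$$
Consequently,
$$\|\nabla^2h\|_\mu\le\|\mathcal Lh\|_\mu,\qquad\|\nabla h\|_\mu\le\sigma\|\mathcal Lh\|_\mu.\tag{3}$$

The functions $\mathcal Lh$ are dense among the mean-zero functions in $L^2(\mu)$. Indeed, any $w\in L^2(\mu)$ orthogonal to all of them is smooth by elliptic regularity and solves $\mathcal Lw=0$. Testing this equation against $\chi^2w$, for a smooth cutoff $\chi$, gives $\|\chi\nabla w\|_\mu\le2\|w\nabla\chi\|_\mu$. Taking $\chi\uparrow1$ with $\sup\|\nabla\chi\|\to0$ shows that $w$ is constant.

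**Step 2: soften the minimum.** Fix $s$, a temperature $\beta>0$, and a probability measure $\nu$ with support $\mathcal X$. For $z\in\mathbb R^d$, define the probability measure
$$\pi_{s,z}(dx)\ \propto\ \exp\{-(f(x)-s\psi(x)+z^\top x)/\beta\}\,\nu(dx).$$
Write $\operatorname{var}_z$ and $\operatorname{cov}_z$ for moments under $\pi_{s,z}$. Put $g=q\circ\psi$ and
$$G(z)=\int g\,d\pi_{s,z},\qquad m(z)=\int x\,d\pi_{s,z},\qquad K(z)=\frac{\operatorname{cov}_z(x,x)}\beta,\qquad \mathcal E_s=\frac{\mathbb E\operatorname{var}_\xi(g)}\beta .$$
These functions of $z$ are smooth, and $\|m\|\le R$. Differentiation gives $\nabla G=-\operatorname{cov}_z(g,x)/\beta$, and the Jacobian of $m$ is $-K$.

**Step 3: bound the variance of $G$.** By (2) and Cauchy–Schwarz,
$$\mathbb E[G\,\mathcal Lh]=\beta^{-1}\,\mathbb E\operatorname{cov}_\xi\big(g,\ x^\top\nabla h(\xi)\big)\ \le\ \mathcal E_s^{1/2}\,\big(\mathbb E[\nabla h^\top K\nabla h]\big)^{1/2}.$$
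To bound the last factor, apply (2) to $m^\top\nabla h$, whose gradient is $-K\nabla h+\nabla^2h\,m$. Together with (3), this gives
$$\begin{aligned}\mathbb E[\nabla h^\top K\nabla h]&=\mathbb E[(m^\top\nabla h)\,\mathcal Lh]+\mathbb E[m^\top\nabla^2h\,\nabla h]\\&\le R\|\nabla h\|_\mu\big(\|\mathcal Lh\|_\mu+\|\nabla^2h\|_\mu\big)\ \le\ \tau\|\mathcal Lh\|_\mu^2 .\end{aligned}$$
Hence $\mathbb E[G\,\mathcal Lh]\le\sqrt{\tau\mathcal E_s}\,\|\mathcal Lh\|_\mu$ for all $h$. The density statement in Step 1 yields $\operatorname{Var}G(\xi)\le\tau\mathcal E_s$.

**Step 4: integrate over $s$.** Draw $\xi\sim\mu$ and then $x^\beta_s\sim\pi_{s,\xi}$. By the law of total variance,
$$\operatorname{Var}g(x_s^\beta)=\operatorname{Var}G(\xi)+\beta\mathcal E_s\le(\tau+\beta)\mathcal E_s .$$
Since $q$ is nondecreasing and 1-Lipschitz, $(g(x)-g(y))(\psi(x)-\psi(y))\ge(g(x)-g(y))^2$ for all $x,y$. Therefore
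$$\frac{d}{ds}\,\mathbb Eg(x_s^\beta)=\frac{\mathbb E\operatorname{cov}_\xi(g,\psi)}{\beta}\ \ge\ \mathcal E_s\ \ge\ \frac{\operatorname{Var}g(x_s^\beta)}{\tau+\beta}.$$
Integrate over $s\in[0,1]$ and let $\beta\downarrow0$. For each $s$ and almost every $z$, the minimizer is unique, so $\pi_{s,z}$ converges weakly to the point mass at $x_s(z)$. Bounded convergence proves (1).

**Step 5: remove smoothness.** Convolve a general $\mu$ with $\mathcal N(0,\epsilon^2I)$. The result has a smooth positive log-concave density and Poincaré constant at most $\sigma^2+\epsilon^2$. It converges to $\mu$ in total variation as $\epsilon\downarrow0$. Both sides of (1) involve only bounded functions of the noise, so the inequality passes to the limit. ∎

### B.2 Proof of Lemma 1

Choose $s$ with $\operatorname{Var}Y_s\le\tau\delta$. Let $(Y_t')_t$ be an independent copy of $(Y_t)_t$. Then $a$ has the law of $Y_1'-Y_0$, so $\mathbb Ea=\delta$. Write
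$$Y_1'-Y_0=(Y_s'-Y_s)+U,\qquad U=(Y_1'-Y_s')+(Y_s-Y_0).$$
Here $0\le U\le2W$ and $\mathbb EU=\delta$. Hence $\mathbb Ea^2\le4\operatorname{Var}Y_s+2\,\mathbb EU^2\le4\tau\delta+4W\delta$. ∎

### B.3 Proof of Lemma 2

Let $\eta=1/d$ and $\zeta=\xi/(1+\eta)$.

**Step 1: shrinking barely changes the noise.** A centered log-concave density $p$ on $\mathbb R^d$ satisfies $p(0)\ge e^{-d}\sup p$ (Fradelizi, 1997). By log-concavity,
$$p(z)\ge p((1+\eta)z)^{1/(1+\eta)}\,p(0)^{\eta/(1+\eta)}\ge e^{-1}p((1+\eta)z).$$
The density of $\zeta$ is $(1+\eta)^dp((1+\eta)z)$, which is therefore at most $e^2p(z)$.

**Step 2: each real decision has a good simulated counterpart.** Abbreviate $x_0=x_0(\xi)$, $x_1=x_1(\xi)$ and $x^+=x_1(\zeta)$. Optimality of $x^+$ gives
$$(1+\eta)f'(x^+)+\xi^\top x^+\le(1+\eta)f'(x_0)+\xi^\top x_0 .$$
Optimality of $x_1$, and then of $x_0$, gives
$$f'(x^+)+\xi^\top x^+\ \ge\ f(x_1)+\xi^\top x_1-Y_1\ \ge\ f'(x_0)+\xi^\top x_0-(Y_1-Y_0).$$
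Subtracting, we obtain $f'(x^+)\le f'(x_0)+d\,(Y_1-Y_0)$.

**Step 3: compare the winners.** Let $j$ minimize $f(x_0(\xi^j))$. The screened decision has $f'(\bar x)\le f'(x_1(\zeta^j))$, so Step 2 gives
$$f(\bar x)-f(x_0(\xi^j))\le\psi(\bar x)-Y_0(\xi^j)+d\,(Y_1-Y_0)(\xi^j).$$
Bound the last term by its sum over all indices and take expectations. For any constant $c$, the left side of Lemma 2 is at most
$$\mathbb E\max_i\,(c-Y_0(\xi^i))_+\;+\;\mathbb E\max_i\,(Y_1(\zeta^i)-c)_+\;+\;dn\delta.\tag{4}$$

Choose $s$ with $\operatorname{Var}Y_s\le\tau\delta$ and put $c=\mathbb EY_s$. As functions of the noise, both $(c-Y_0)_+$ and $(Y_1-c)_+$ are at most $|Y_s-c|+(Y_1-Y_0)$. Bound the maximum of the first part by the root of the sum of squares, and the maximum of the second part by the sum. The first term of (4) is then at most $\sqrt{n\tau\delta}+n\delta$. By Step 1, the second term is at most $e\sqrt{n\tau\delta}+e^2n\delta$. Adding the three terms proves the lemma. ∎

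### B.4 Proof of Theorem 2

Let $v_k=\theta_k-\theta^*$. In round $k$, apply Section 4.1 to $\mathcal X(u_k)$ with $f(x)=\theta^{*\top}x$ and $f'(x)=\theta_k^\top x$. Call the resulting shift $\delta_k$.

The error $\psi(x)=-v_k^\top x$ varies by at most $W=4BR$, and $\kappa=20(\tau+W)$. The variable $a$ of Lemma 1 is $a_k=v_k^\top g_k$. Writing $\mathbb E_k$ for expectation given the past and $u_k$, we have
$$\mathbb E_ka_k=\delta_k,\qquad\mathbb E_ka_k^2\le\kappa\delta_k/5,\qquad|a_k|\le\kappa/20.\tag{5}$$

Projection onto $\Theta$ does not increase the $A_k$-distance to $\theta^*$. Hence
$$\|v_{k+1}\|_{A_k}^2\le\|v_k\|_{A_{k-1}}^2+a_k^2-2\kappa a_k+\kappa^2g_k^\top A_k^{-1}g_k .$$
We have $g_k^\top A_k^{-1}g_k=1-\det A_{k-1}/\det A_k\le\log(\det A_k/\det A_{k-1})$. Since $\|g_k\|\le2R$, the arithmetic–geometric mean inequality gives $\log(\det A_N/\det A_0)\le d\log(1+N/d)$. Also $\|v_1\|_{A_0}^2\le4R^2B^2\le\kappa^2$. Summing over $k$ yields
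$$\|v_{N+1}\|_{A_N}^2\le\kappa^2L+\sum_{k\le N}(a_k^2-2\kappa a_k).\tag{6}$$

By (5), each summand has conditional mean at most $-\kappa\delta_k$. Therefore
$$\sum_{k\le N}\mathbb E\delta_k\le\kappa L.\tag{7}$$
Apply Lemma 2 in each round, average over $k$, and use Jensen's inequality. This proves the online statement. Under Assumption 1, $u_k$ is independent of $\theta_k$ and has the law of a new context. The average over rounds is then exactly $\mathbb E\,\mathrm{AOG}(\bar x_n)-\mathrm{AOG}_n$. ∎

### B.5 Proof of Corollary 1

A DM with error $\xi$ has actual gap at most $2R\|\xi\|$, so $\mathrm{AOG}_n\le2R\,\mathbb E\min_{i\le n}\|\xi^i\|$. This tends to zero because the mean of a log-concave law lies in its support. Theorem 2 gives the first claim.

Now let $Z\sim\mathcal N(0,I)$. For $t\le1$,
$$\mathbb P(\|Z\|\le t\sqrt d)\ge\mathbb P(Z\in[-t,t]^d)\ge(t/3)^d .$$
Also $\mathbb P(\|Z\|>\sqrt d)\le1/2$. Hence
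$$\mathbb E\min_{i\le n}\|Z^i\|\le\sqrt d\int_0^1e^{-n(t/3)^d}dt+2^{1-n}\,\mathbb E\|Z\|\le4\sqrt d\,n^{-1/d}.$$
The two error terms in Theorem 2 total at most $CR\sigma(\sqrt{n\Lambda/N}+n\Lambda/N)$. Take $n=\lceil(N/\Lambda)^{d/(d+2)}\rceil$. ∎

### B.6 Proof of Theorem 3

Let $y_k=a_k/\kappa$. For $|y|\le1/20$ we have $\exp(y^2-2y)\le1-2y+5y^2$. By (5),
$$\mathbb E_k\exp(y_k^2-2y_k)\le1-\mathbb E_ky_k\le1 .$$
Markov's inequality gives $\sum_k(y_k^2-2y_k)\le\log(1/\rho)$ with probability at least $1-\rho$. Substituting this into (6) proves the first claim.

For the second claim, $\hat x_k$ and $x_k'$ are conditionally independent. Thus $v_k^\top\operatorname{Cov}(\hat x\mid u_k)\,v_k\le\mathbb E_ka_k^2$. Equations (5) and (7) give $\sum_k\mathbb E\|v_k\|_\Sigma^2\le\kappa^2L/5$, and convexity finishes the proof. ∎

## Appendix C: Proofs of Statements in Section 5

### C.1 Proof of Lemma 3

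Let $q(y)$ be $y-c$ clipped to $[-\tau,\tau]$. Put $Q_s=q(Y_s)$, $\delta_q=\mathbb E[Q_1-Q_0]$ and $S=\mathbb EQ_0^2+\mathbb EQ_1^2$. We must bound $S$.

By Theorem 1, $\operatorname{Var}Q_s\le\tau\delta_q$ for some $s$. Since $0\le Q_s-Q_0\le Q_1-Q_0\le2\tau$, both differences have second moment at most $2\tau\delta_q$. The standard deviation of $Q_0$ is therefore at most $(1+\sqrt2)\sqrt{\tau\delta_q}$.

Zero is a median of $Q_0$, so $|\mathbb EQ_0|$ is at most that standard deviation. It follows that
$$S\le\big[(2+\sqrt2)^2+(2+2\sqrt2)^2\big]\tau\delta_q\le35\,\tau\delta_q .$$
By Cauchy–Schwarz, $\delta_q=\int q(\psi)\,(dP_1-dP_0)\le H\sqrt{2S}$. Combining the two bounds gives
$$\delta_q\le70\,\tau H^2,\qquad S\le2450\,\tau^2H^2.\tag{8}$$
∎

### C.2 Proof of Theorem 4, Part 1

**Screening.** Let $W=4BR$, and take $c$ and $q$ as in Section C.1. On $\mathcal X$ we have
$$|\psi-c-q(\psi)|\le W\,\mathbf 1\{|q(\psi)|=\tau\}\le Wq(\psi)^2/\tau^2 .$$
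Together with (8), this gives $\delta\le C(\tau+W)H^2$. It also bounds each of the first two terms of (4) by $C\tau\sqrt n\,H+CnWH^2$, using the density bound $e^2$ for the second. The excess cost of screening is thus at most
$$C\tau\sqrt n\,H+Cnd(\tau+W)H^2.\tag{9}$$

**Fitting.** We use a tempered posterior, following Zhang (2006). Let $p_{k,\theta}$ be the density of the law of $\tilde x(\theta+\xi,u_k)$ with respect to its law at $\theta=0$. These laws are mutually absolutely continuous because the noise is Gaussian. With $\Pi$ uniform on $\Theta$, draw $\theta_k$ from
$$\Pi_k(d\theta)\ \propto\ \prod_{j<k}p_{j,\theta}(\hat x_j)^{1/2}\ \Pi(d\theta).$$

Let $H_k$ be the Hellinger distance between the crowds at $\theta_k$ and $\theta^*$ in context $u_k$. Define
$$I_k=\int\big(p_{k,\theta}(\hat x_k)/p_{k,\theta^*}(\hat x_k)\big)^{1/2}\,\Pi_k(d\theta).$$
Given the earlier data and $u_k$, we have $\mathbb EI_k=1-\mathbb EH_k^2/2$. By Jensen's inequality and telescoping,
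$$\tfrac12\sum_k\mathbb EH_k^2\le-\mathbb E\log\prod_kI_k=-\mathbb E\log\int\prod_k\Big(\frac{p_{k,\theta}(\hat x_k)}{p_{k,\theta^*}(\hat x_k)}\Big)^{1/2}\Pi(d\theta).$$

Restrict the integral to $(1-\epsilon)\theta^*+\epsilon\Theta$, which has mass $\epsilon^d$, and apply Jensen's inequality again. By data processing, the Kullback–Leibler divergence in each round is at most $\|\theta-\theta^*\|^2/(2\sigma^2)\le2\epsilon^2B^2/\sigma^2$. The right side is therefore at most $d\log(1/\epsilon)+N\epsilon^2B^2/\sigma^2$.

Taking $\epsilon=(1+B\sqrt N/\sigma)^{-1}$ gives $\sum_k\mathbb EH_k^2\le2L'$. Screen with a uniformly chosen $\theta_k$ and average (9). ∎

### C.3 Proof of Theorem 4, Part 2

**Construction.** Let $J=\lceil2\log_2n\rceil$ and $m=d-J$, so that $m\ge d/3$. Let $Z\in\mathbb R$ and $Z'\in\mathbb R^J$ be independent standard Gaussians. Since
$$\mathbb P(|Z|>\|Z'\|)\le\mathbb Ee^{-\|Z'\|^2/2}=2^{-J/2}\le1/n,$$
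some $\omega\in(0,1]$ satisfies $\mathbb P(|Z|>\omega\|Z'\|)=1/n$.

The context $j$ is uniform on $\{1,\dots,m\}$. Its feasible set consists of $\pm Re_j$ and the sphere of radius $\omega R$ in the last $J$ coordinates. For $b\in\{\pm1\}^m$, let
$$\theta^*=\sigma t\,(b,0),\qquad t=c_1\sqrt{\frac{nd}{N\log(2n)}},$$
where $c_1\le1$ is a small constant. The condition on $N$ ensures that $\theta^*\in\Theta$ and $t\le1/\sqrt{\log(2n)}$.

**The benchmark.** Put $\alpha(y)=\mathbb P(Z+y>\omega\|Z'\|)$, so that $\alpha(0)=1/(2n)$. In each context there are three possible costs:

- The good point costs $-R\sigma t$ and is chosen with probability $\alpha(t)\ge1/(2n)$.
- The bad point costs $R\sigma t$ and is chosen with probability $\alpha(-t)\le1/(2n)$.
- Points on the sphere cost $0$.

As $n\ge2$, the best of $n$ DMs has expected cost at most $R\sigma t\,(-1+e^{-1/2}+1/16)\le-0.33\,R\sigma t$.

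**The learner.** For any event $E$ of positive probability, Jensen's inequality applied to $e^{\lambda Z}$ gives $\mathbb E[Z\mid E]\le\sqrt{2\log(1/\mathbb P(E))}$. Hence
$$0\le\alpha'(y)=\mathbb E\big[Z\,\mathbf 1\{Z+y>\omega\|Z'\|\}\big]\le\alpha(y)\sqrt{2\log(1/\alpha(y))} .$$
So $\sqrt{\log(1/\alpha)}$ is $2^{-1/2}$-Lipschitz. On $[-t,t]$ this implies $\alpha\le C/n$ and $\log(1/\alpha)\le C\log(2n)$. Consequently $(\sqrt\alpha)'\le C\sqrt{\log(2n)/n}$ on that interval.

Flipping $b_j$ swaps the probabilities of $\pm Re_j$ in context $j$ and changes nothing else. The squared Hellinger distance between the two laws of the data is therefore at most
$$\frac{2N}{m}\Big(\sqrt{\alpha(t)}-\sqrt{\alpha(-t)}\Big)^2\le Cc_1^2 .$$
Choose $c_1$ so that their total variation distance is at most $0.1$.

A decision $\bar x$ in context $j$ costs $\sigma t\,b_j\bar x_j$, where its $j$th coordinate satisfies $|\bar x_j|\le R$. Averaged over $b_j$, its expected cost is at least $-0.1\,R\sigma t$. Averaging over $j$ and $b$ shows that, for some $b$, the excess over the benchmark is at least $0.23\,R\sigma t$. ∎

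### C.4 Proof of Theorem 5

We replace the Newton step by the product update of Cesa-Bianchi et al. (2007). Let $\kappa'=20(\tau+2M)$. If $\epsilon>\kappa'/8$, then $D>M$ and the bound is trivial, so assume $\epsilon\le\kappa'/8$.

Start with uniform weights $w_1$ on $\mathcal F_\epsilon$. In round $k$, let $f_k=\sum_fw_k(f)f$ and draw $x_k'$ from the crowd simulated with $f_k$. Suppressing $u_k$, update
$$r_k(f)=(f_k-f)(\hat x_k)-(f_k-f)(x_k'),\qquad w_{k+1}(f)=w_k(f)\big(1+r_k(f)/\kappa'\big).$$
Since $|r_k|\le2M$ and $\sum_fw_k(f)r_k(f)=0$, the weights remain a probability vector.

Take $f^\circ\in\mathcal F_\epsilon$ within $\epsilon$ of $f^*$. From $w_{N+1}(f^\circ)\le1$ and the inequality $\log(1+y)\ge y-y^2$ for $|y|\le1/2$,
$$\sum_k\big(r_k(f^\circ)-r_k(f^\circ)^2/\kappa'\big)\le\kappa'\log|\mathcal F_\epsilon| .$$

Let $a_k$ and $\delta_k$ be as in Lemma 1, with $\psi=f^*-f_k$ and $W=2M$. Then $|r_k(f^\circ)-a_k|\le2\epsilon$ and $\mathbb E_ka_k^2\le\kappa'\delta_k/5$. The $k$th summand therefore has conditional mean at least
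$$\delta_k-2\epsilon-\tfrac25\delta_k-8\epsilon^2/\kappa'\ \ge\ \tfrac35\delta_k-3\epsilon .$$
It follows that $N^{-1}\sum_k\mathbb E\delta_k\le D$. Screen with a uniformly chosen $f_k$, and apply Lemma 2 and Jensen's inequality. ∎
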